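\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[equation]{Definitions}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\db}{\bullet_{\beta}}
\newcommand{\dbs}{\bullet_{\beta}^{\sigma}}
\newcommand{\dg}{\bullet_{\gamma}}
\newcommand{\cs}{\cdot_{\sigma}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Radford's modules and cocycle twists]
{A Direct Proof of the Twisting Formula for Radford's Yetter-Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benkart, Pereira, and Witherspoon determined what happens to Radford's simple
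Yetter-Drinfeld modules when a graded pointed Hopf algebra $H$ is twisted by a
2-cocycle of its abelian group of grouplike elements. We prove their theorem by a
short calculation from the definitions. The two modules being compared turn out to be
the same subspace of $H$, with the same action and coaction. The proof uses neither
the classification of simple modules nor the category equivalence given by twisting,
and it is valid over any field, with no finiteness hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Radford \cite{radford} attached to each character $\beta$ and each grouplike element
$g$ of a Hopf algebra $H$ with bijective antipode a Yetter-Drinfeld module $H\db g$,
lying inside $H$. Suppose that $H$ is graded with finitely many nonzero components, that
$H_0$ is the group algebra of a finite abelian group $G$, and that the field is
algebraically closed of characteristic $0$. He proved that the modules $H\db g$ then
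form a complete list of the simple Yetter-Drinfeld modules, without repetition.
Majid and Oeckl \cite{majid-oeckl} showed that twisting by a 2-cocycle $\sigma$ gives
an equivalence $M\mapsto M^{\sigma}$ between the Yetter-Drinfeld categories of $H$ and
$H^{\sigma}$; Chen and Zhang \cite{chen-zhang} gave the left-right version.
Benkart, Pereira, and Witherspoon \cite[Thm.~3.9]{bpw} combined these results to prove,
for $H$ as above and $\sigma$ induced from $G$, that
\[
 (H\db g)^{\sigma}\cong H^{\sigma}\bullet_{\beta_{g,\sigma}}g,
 \qquad\text{where}\quad
 \beta_{g,\sigma}(h)=\beta(h)\sigma(g,h)\sigma(h,g)^{-1}.
\]
Their argument, the only earlier one that we know, is indirect. Radford's theorem for
$H$ and the equivalence show that the left side is simple. Radford's theorem for
$H^{\sigma}$ supplies an isomorphism onto some $H^{\sigma}\bullet_{\beta'}g'$. The pair
$(\beta',g')$ is then identified using the fact that such a module contains just one
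grouplike element.

In this paper we show that the identity map is the required isomorphism
(Theorem~\ref{main}). Radford's action is the unique solution of a linear equation
that does not involve the antipode, and we check that the twisted action solves the
corresponding equation in $H^{\sigma}$. Simplicity plays no part, nor does the
category equivalence. We quote only two facts, both already needed to state the
theorem: $H^{\sigma}$ is a Hopf algebra, and pointed Hopf algebras have bijective
antipodes.

The linear equation is the Yetter-Drinfeld condition with the counit applied to one
factor. Its use reflects the known fact that Radford's induction functor is right
adjoint to the forgetful functor to modules (Hu and Zhang \cite[Lem.~2.1]{hu-zhang}).
Adjoint-type modules have been compared under general twists by Majid and Oeckl
\cite[\S3]{majid-oeckl}, and by Shimizu and Wakui \cite{shimizu-wakui}, who use this
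adjunction. The additional point here is that, on $H\db g$, a cocycle induced from $G$
can be evaluated at the single element $g$; see Lemma~\ref{key}(b).

Sections 2 and 3 contain the complete proof. In Section 4 we illustrate the result with
the restricted two-parameter quantum groups considered in \cite{bpw}.

\section{Preliminaries}

\noindent{\bf Graded Hopf algebras and Yetter-Drinfeld modules}
\medskip

Throughout, $\K$ is any field, $G$ is any abelian group, and
$H=\bigoplus_{n\geq 0}H_n$ is a graded Hopf algebra over $\K$ with $H_0=\K G$. The
projection $\pi\colon H\to\K G$ is a Hopf algebra map. We regard a character
$\beta\in\widehat{G}=\operatorname{Hom}(G,\K^{\times})$ as an algebra map $H\to\K$ by
composing its linear extension with $\pi$.

Since $H$ is pointed, its antipode is bijective \cite[Lem.~5.3.4, Cor.~5.2.11]{Mo}.
The inverse $\Sb$ of the antipode reverses products and coproducts, and in Sweedler
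notation
\begin{equation}\label{sbar}
 \sum \Sb(a\sw2)a\sw1=\varepsilon(a)1=\sum a\sw2\Sb(a\sw1).
\end{equation}

By a {\em Yetter-Drinfeld $H$-module} we mean a left $H$-module $M$ with a right
coaction $m\mapsto\sum m\sw0\ot m\sw1$ such that, for $a\in H$ and $m\in M$,
\begin{equation}\label{yd}
 \sum (a\sw2\cdot m)\sw0\ot(a\sw2\cdot m)\sw1\,a\sw1
 =\sum a\sw1\cdot m\sw0\ot a\sw2m\sw1 .
\end{equation}

\medskip
\noindent{\bf Radford's construction}
\medskip

For $\beta\in\widehat G$ and $a,x\in H$, Radford \cite[Lem.~2]{radford} sets
\begin{equation}\label{action}
 a\db x=\sum\beta(a\sw2)\,a\sw3\,x\,\Sb(a\sw1).
\end{equation}
This is a left action because $\Sb$ reverses products. Because $\Sb$ reverses
coproducts,
\begin{equation}\label{coproduct}
 \Delta(a\db x)=\sum (a\sw2\db x\sw1)\ot a\sw3\,x\sw2\,\Sb(a\sw1),
\end{equation}
which together with \eqref{sbar} gives \eqref{yd} for $(H,\db,\Delta)$. Taking
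$x=g\in G$ in \eqref{coproduct} shows that $H\db g=\{a\db g\mid a\in H\}$ is a
Yetter-Drinfeld submodule. We need two properties of the construction.

\begin{lemma}\label{key}
Let $\beta\in\widehat G$.
\begin{itemize}
\item[(a)] For fixed $x\in H$, the map $a\mapsto a\db x$ is the unique linear map
$T\colon H\to H$ such that
\[
 \sum T(a\sw2)\,a\sw1=\sum\beta(a\sw1)\,a\sw2\,x\qquad\text{for all }a\in H.
\]
\item[(b)] If $g\in G$ and $m\in H\db g$, then $\sum\pi(m\sw1)\ot m\sw2=g\ot m$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $a\mapsto a\db x$ is a solution by the first equality in \eqref{sbar}.
By the second, every solution satisfies
\[
 T(a)=\sum T(a\sw3)a\sw2\Sb(a\sw1)=\sum\beta(a\sw2)a\sw3x\Sb(a\sw1)=a\db x .
\]

(b) For $h\in G$ we have $h\db g=\beta(h)hgh^{-1}=\beta(h)g$. As $\pi$ is a Hopf
algebra map and $\beta=\beta\pi$, it follows that $\pi(a\db g)=\pi(a)\db g=\beta(a)g$
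for all $a\in H$. Hence by \eqref{coproduct},
\[
 (\pi\ot\id)\Delta(a\db g)=\sum\beta(a\sw2)g\ot a\sw3g\Sb(a\sw1)=g\ot(a\db g).\qedhere
\]
\end{proof}

\section{Cocycle twists}

We first recall the twisted objects, with the conventions of \cite{bpw}, and then prove
the theorem.

Let $\sigma\colon G\times G\to\K^{\times}$ be a normalized 2-cocycle, so that
\[
 \sigma(g,h)\sigma(gh,k)=\sigma(h,k)\sigma(g,hk),\qquad\sigma(g,1)=\sigma(1,g)=1
\]
for $g,h,k\in G$. Its reciprocal $\sigma^{-1}$ is one as well. We extend both to
bilinear forms on $H$ by $\sigma^{\pm1}(a,b)=\sigma^{\pm1}(\pi(a),\pi(b))$. The
extensions are Hopf 2-cocycles, inverse to each other under convolution.

\begin{defns}\label{defs}
(a) The {\em twist} $H^{\sigma}$ is the coalgebra $H$ with the product
\begin{equation}\label{product}
 a\cs b=\sum\sigma(a\sw1,b\sw1)\,a\sw2b\sw2\,\sigma^{-1}(a\sw3,b\sw3).
\end{equation}

(b) The {\em twist} $M^{\sigma}$ of a Yetter-Drinfeld $H$-module $M$ is the comodule
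$M$ with the operation
\begin{equation}\label{twisted}
 a\cdot^{\sigma}m=\sum(a\sw2\cdot m\sw0)\sw0\;
 \sigma\big((a\sw2\cdot m\sw0)\sw1,\,a\sw1\big)\,\sigma^{-1}(a\sw3,m\sw1).
\end{equation}
For $M=H\db g$, whose coaction is $\Delta$, we write this operation as $a\dbs m$.

(c) For $\beta\in\widehat G$ and $g,h\in G$, put
$\beta_{g,\sigma}(h)=\sigma(g,h)\beta(h)\sigma^{-1}(h,g)$.
\end{defns}

The twist $H^{\sigma}$ is a Hopf algebra \cite[Thm.~1.6]{doi}. Formula \eqref{product}
respects the grading and leaves the product of $\K G$ unchanged, so all of Section~2
applies to $H^{\sigma}$, with the same $\pi$. It also shows that
$(H^{\sigma})^{\sigma^{-1}}=H$. The function $\beta_{g,\sigma}$ is a character, since
the cocycle identity and the commutativity of $G$ give
\[
 \frac{\sigma(g,hk)}{\sigma(hk,g)}
 =\frac{\sigma(g,h)\sigma(gh,k)}{\sigma(k,g)\sigma(h,kg)}
 =\frac{\sigma(g,h)\sigma(g,k)}{\sigma(h,g)\sigma(k,g)}.
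\]
We do not assume that \eqref{twisted} makes $M^{\sigma}$ a Yetter-Drinfeld
$H^{\sigma}$-module. For $M=H\db g$ this is part of the conclusion below.

\begin{thm}\label{main}
Let $H=\bigoplus_{n\ge0}H_n$ be a graded Hopf algebra over a field $\K$, with
$H_0=\K G$ for an abelian group $G$, and let $\sigma$ be a normalized 2-cocycle on $G$.
Let $(\beta,g)\in\widehat G\times G$, put $\gamma=\beta_{g,\sigma}$, and let $\dg$
denote Radford's action formed in $H^{\sigma}$. Then
\[
 (H\db g)^{\sigma}=H^{\sigma}\dg g
\]
as Yetter-Drinfeld $H^{\sigma}$-modules. In particular, the identity map is an
isomorphism sending $a\dbs g$ to $a\dg g$ for every $a\in H$.
\end{thm}

\begin{proof}
Let $M=H\db g$, $m\in M$, and $a\in H$. In each of the next two lines, the first
equality is \eqref{product} with one cocycle moved to the other side, and the second
is Lemma~\ref{key}(b):
\begin{align}
 \sum(m\sw1\cs a\sw1)\,\sigma(m\sw2,a\sw2)
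 &=\sum\sigma(m\sw1,a\sw1)\,m\sw2a\sw2\notag\\
 &=\sum\sigma(g,a\sw1)\,m\,a\sw2,\label{right}\\
 \sum a\sw1m\sw1\,\sigma^{-1}(a\sw2,m\sw2)
 &=\sum\sigma^{-1}(a\sw1,m\sw1)\,a\sw2\cs m\sw2\notag\\
 &=\sum\sigma^{-1}(a\sw1,g)\,a\sw2\cs m.\label{left}
\end{align}
Since $\Delta(m)\in M\ot H$, we may apply \eqref{right} with $a\sw3\db m\sw1\in M$ in
place of $m$. Using in turn \eqref{twisted}, \eqref{right}, Lemma~\ref{key}(a),
\eqref{left}, and the definition of $\gamma$, we obtain
\begin{align*}
 &\sum(a\sw2\dbs m)\cs a\sw1\\
 &\quad=\sum\big((a\sw3\db m\sw1)\sw1\cs a\sw1\big)\,
   \sigma\big((a\sw3\db m\sw1)\sw2,\,a\sw2\big)\,\sigma^{-1}(a\sw4,m\sw2)\\
 &\quad=\sum\sigma(g,a\sw1)\,(a\sw3\db m\sw1)\,a\sw2\;\sigma^{-1}(a\sw4,m\sw2)\\
 &\quad=\sum\sigma(g,a\sw1)\,\beta(a\sw2)\,a\sw3m\sw1\,\sigma^{-1}(a\sw4,m\sw2)\\
 &\quad=\sum\sigma(g,a\sw1)\,\beta(a\sw2)\,\sigma^{-1}(a\sw3,g)\;a\sw4\cs m\\
 &\quad=\sum\gamma(a\sw1)\,a\sw2\cs m .
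\end{align*}
By Lemma~\ref{key}(a) for $H^{\sigma}$, this says that $a\dbs m=a\dg m$.

Taking $m=g$ gives $H^{\sigma}\dg g\subseteq H\db g$. The same inclusion for
$(H^{\sigma},\sigma^{-1},\gamma)$ in place of $(H,\sigma,\beta)$ is the reverse one,
because $(H^{\sigma})^{\sigma^{-1}}=H$ and $\gamma_{g,\sigma^{-1}}=\beta$. Thus the two
subspaces are equal, their actions agree, and both coactions are $\Delta$.
\end{proof}

\begin{remark}
Theorem 3.9 of \cite{bpw}, including its description of the isomorphism, is the case
in which $\K$ is algebraically closed of characteristic $0$, $G$ is finite, and $H_n=0$
for large $n$. Radford's classification \cite[Cor.~1]{radford} is needed only if one
wants to know, in addition, that these modules are then exactly the simple ones.
\end{remark}

\section{Restricted quantum groups}

Since the two modules in Theorem~\ref{main} are equal, their spanning vectors can be
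compared directly. We keep the notation of the theorem and use the familiar
$G\times G$-grading of $H$ defined by $\pi$.

\begin{cor}\label{scalar}
Let $a\in H$ and $u,v\in G$ satisfy
$\sum\pi(a\sw1)\ot a\sw2\ot\pi(a\sw3)=u\ot a\ot v$. Then
\[
 a\dg g=\frac{\sigma(vgu^{-1},u)}{\sigma(v,g)}\;a\db g .
\]
\end{cor}

\begin{proof}
Put $m=a\db g$. By Theorem~\ref{main} and \eqref{twisted}, the left side is
$\sum m\sw1\,\sigma(m\sw2,u)\,\sigma^{-1}(v,g)$. By \eqref{coproduct},
$\sum m\sw1\ot\pi(m\sw2)=m\ot vgu^{-1}$.
\end{proof}

\begin{example}
Let $H=H_{r,s}$ be the co-opposite Borel subalgebra of
$\mathfrak{u}_{r,s}(\mathfrak{sl}_n)$ studied in \cite[\S4]{bpw}. It is generated by
commuting grouplike elements $\omega_i'$ and by elements $f_i$ of degree $1$, with
$\Delta(f_i)=f_i\ot1+\omega_i'\ot f_i$ for $1\le i<n$. A product
$f=f_{i_1}\cdots f_{i_p}$ in $H$ satisfies the hypothesis of Corollary~\ref{scalar}
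with $u=\omega_{i_1}'\cdots\omega_{i_p}'$ and $v=1$. Hence
\[
 f\dg g=\sigma(gu^{-1},u)\;f\db g .
\]
So twisting multiplies each of the vectors $f\db g$ by an explicit nonzero scalar. Any
basis computed for a module over $H_{r,s}$, as in \cite[\S5]{bpw}, is without change a
basis of the corresponding module over $H_{r,s}^{\sigma}$.
\end{example}

\end{document}
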